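# The discrete positive mass conjecture: a counterexample, and rigidity without shortcuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua, Münch and Zhang conjectured that an asymptotically flat graph with non-negative Ollivier scalar curvature has non-negative mass, with equality only for the standard grid. We disprove this conjecture by an explicit two-dimensional example. We also strengthen their positive results in every dimension. A grid end with non-negative scalar curvature has exactly periodic weights near infinity, and zero mass, without any asymptotic hypothesis. Rigidity holds for cores of arbitrary combinatorial type, provided the core does not shorten distances.

## 1. Introduction

### Setting

Graphs are connected, simple and locally finite. They carry positive edge weights $w$ and the combinatorial distance $d$. Put
$$\Delta f(x)=\sum_{y\sim x}w(x,y)(f(y)-f(x)).$$
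The Ollivier curvature of an edge [O, LLY], in the form given in [MW], and the scalar curvature are
$$\kappa(x,y)=\inf\{\Delta f(x)-\Delta f(y): f \text{ is 1-Lipschitz},\ f(y)-f(x)=1\},\qquad R(x)=\sum_{y\sim x}\kappa(x,y).$$
The function $\kappa$ is symmetric. Since 1-Lipschitz functions extend from subsets, $\kappa(x,y)$ depends only on a bounded neighbourhood of the edge.

Throughout, $n\ge2$, $|x|$ is the $\ell^1$ norm on $\mathbb Z^n$, and $Q_r=[-r,r]^n\cap\mathbb Z^n$. The *standard grid* is $\mathbb Z^n$ with $w\equiv1$.

A graph has a *grid end* if its vertex set is $V=K\sqcup(\mathbb Z^n\setminus Q_r)$, where $\mathbb Z^n\setminus Q_r$ induces the usual grid and the *core* $K$ is finite and has no neighbour in $\mathbb Z^n\setminus Q_{r+1}$. We may always enlarge $r$.

Let $A(x)$ be the sum of $|w(e)-w(e')|$ over all pairs of opposite sides of unit squares containing $x$. Following [HMZ], a graph with a grid end is *asymptotically flat* if $w\to1$ at infinity and $A,R=O(|x|^{-p})$ for some $p>n$. Its mass is
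$$E(G)=\frac1{2^nn}\lim_{r\to\infty}\Big(\sum_{e\in E_r}w(e)-\sum_{e\in\widetilde E_r}w(e)\Big),$$
where $E_r$ consists of the edges leaving $Q_r$, and $\widetilde E_r$ of their straight outward continuations.

**Conjecture** [HMZ, Conjecture 1.6]. *If $G$ is asymptotically flat and $R\ge0$, then $E(G)\ge0$, with equality if and only if $G$ is the standard grid.*

### Previous results

The best results I know of are the two cases proved by Hua, Münch and Zhang:

* **(a)** The conjecture holds if the underlying graph is $\mathbb Z^n$ [HMZ, Theorem 1.7].
* **(b)** An asymptotically flat graph with $\kappa\ge0$ on every edge is the standard grid [HMZ, Theorem 1.10].

Later structure theorems, such as [HeM, BCH], assume lower bounds on $\kappa$ and do not apply under $R\ge0$.

### New results

**Theorem 1 (the conjecture is false).** *For $n=2$ there is an asymptotically flat graph with $R\ge0$ and $E(G)=0$ that is not isomorphic to a grid. It has $w=1$ outside a finite set, and $R>0$ at some vertices. Every finite graph is an induced subgraph of such an example.*

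In particular, the uniqueness assertion of [HMZ, Corollary 2.4] must be restricted to weighted grids.

**Theorem 2 (no asymptotic hypothesis is needed).** *Let $w$ be arbitrary positive weights on $\mathbb Z^n$, and let $m_0\ge0$ be an integer. Suppose $R(x)\ge0$ whenever $|x|>m_0$. Then there are 2-periodic functions $v_i:\mathbb Z\to(0,\infty)$ such that*
$$w(x,x+e_i)=v_i(x_i)$$
*for every edge having an endpoint of norm greater than $m_0$.*

Weights of this form on all edges have $R\equiv0$, by (3) below. So the case $m_0=0$ classifies all weighted grids with $R\ge0$. Only the standard grid among them has $w\to1$. This gives the conclusion of (a) with no decay rate and no assumption on the mass.

**Corollary 3.** *If $G$ has a grid end and $R\ge0$ outside a finite set, then $E(G)$ exists and equals $0$. If also $w\to1$, then $w=1$ outside a finite set.*

*Proof.* Replace the core by $Q_r$ with arbitrary weights and apply Theorem 2. For large $r$, each coordinate line meeting $Q_r$ contributes $v_i(r)-v_i(r+1)+v_i(-r-1)-v_i(-r-2)=0$ to the expression defining $E(G)$. ∎

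Thus the conjectured inequality always holds, as an equality, and the real question is rigidity. Say that a graph with a grid end has *no shortcuts* if
$$d(x,y)\ge|x-y|\quad\text{for all }x,y\text{ outside some finite set}.$$

**Theorem 4 (rigidity for arbitrary cores).** *Let $G$ have a grid end of any dimension $n\ge2$, with $w\to1$ and $R\ge0$. If $G$ has no shortcuts, then $G$ is the standard grid.*

There are no shortcuts whenever the coordinates on the end extend to a 1-Lipschitz map $V\to\mathbb Z^n$. This allows holes, split vertices and additional sheets. Proposition 6 shows directly that $\kappa\ge0$ also excludes shortcuts, so Theorem 4 contains both (a) and (b).

By Theorem 1, the hypothesis on shortcuts cannot be removed when $n=2$. I do not know whether it can be removed when $n\ge3$. That is the only remaining case of the conjecture.

## 2. The counterexample

We split vertices into adjacent twins. A single split vertex appears in [HMZ, Appendix], but there it requires non-constant vertex weights, which the conjecture excludes. We use no vertex weights.

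### Construction

Let $F=\{x\in Q_3:|x|\le4\}\subset\mathbb Z^2$. Call the points of $\mathbb Z^2\setminus F$ *outer*. Let $D$ consist of the 16 points of $F$ that have an outer grid neighbour. They are the images of
$$a=(3,0),\qquad b=(3,1),\qquad c=(2,2)$$
under the eight symmetries of the square. In the picture, dots are outer points.

```
.  .  .  .  .  .  .  .  .
.  .  .  b  a  b  .  .  .
.  .  c           c  .  .
.  b                 b  .
.  a                 a  .
.  b                 b  .
.  .  c           c  .  .
.  .  .  b  a  b  .  .  .
.  .  .  .  .  .  .  .  .
```

Define a symmetric function $\nu$ on $D\times D$ by
$$\nu(a,b)=1,\qquad \nu(b,c)=\tfrac12,\qquad \nu(a,c)=\tfrac18.$$
Use the same values on the images of these three pairs under the symmetries, and put $\nu=0$ on all other pairs.

The vertices of $G$ are the outer points, together with two *twins* over each $u\in D$. Write $p^*$ for the twin of $p$. The edges are as follows.

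1. Grid edges between outer points have weight $1$.
2. An outer grid neighbour of $u\in D$ is joined to both twins over $u$, with weight $1/2$.
3. If $\nu(u,v)>0$, each twin over $u$ is joined to each twin over $v$, with weight $\nu(u,v)/2$.
4. Each twin $p$ is joined to $p^*$, with weight $\Lambda=25$.

The graph is connected and is the standard grid outside $Q_3$. It is therefore asymptotically flat with $E(G)=0$. It contains triangles, so it is not a grid.

### Curvature

Let $f$ be 1-Lipschitz on $G$. Define $\bar f=f$ at outer points, and let $\bar f(u)$ be the mean of $f$ over the twins when $u\in D$.

If $u,v$ lie in the domain of $\bar f$ and are grid neighbours, or if $\nu(u,v)>0$, then
$$|\bar f(u)-\bar f(v)|\le1. \tag{1}$$
Indeed, the only grid neighbours within $D$ are the images of $\{a,b\}$, and these have $\nu>0$. At an outer point $x$,
$$\Delta f(x)=\sum_{|e|=1}\bar f(x+e)-4f(x).$$

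**Edges between outer points.** Let $y=x+e$ and $f(y)-f(x)=1$. By (1),
$$\Delta f(x)-\Delta f(y)=5+\big(\bar f(x-e)-\bar f(y+e)\big)+\sum_{\tau\perp e,\ |\tau|=1}\big(\bar f(x+\tau)-\bar f(y+\tau)\big)\ge5-3-2=0.$$
So $\kappa(x,y)\ge0$.

**Edges between a twin and an outer point.** Let $p$ lie over $u$, let $x\sim p$ be outer, and normalise $f(p)=0$, $f(x)=1$. Since $p^*\sim x$, we have $f(p^*)\ge0$. Its coefficient in $\Delta f(p)-\Delta f(x)$ is $\Lambda-\frac12>0$. Dropping this term gives
$$\Delta f(p)-\Delta f(x)\ge J:=4+\frac12\sum_{\substack{y\text{ outer}\\|y-u|=1}}f(y)+\sum_v\nu(u,v)\bar f(v)-\sum_{\substack{|y-x|=1\\y\ne u}}\bar f(y). \tag{2}$$

Write $f_{i,j}=\bar f(i,j)$. We use (1), the bound $\bar f\le2$ at grid neighbours of $x$, and the bound $\bar f(v)\ge-1$ when $\nu(u,v)>0$. In the last case we also use $f_{3,1}\le1$, which holds because both twins over $(3,1)$ are then adjacent to $p$. Up to symmetry there are four cases.

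For $u=(3,0)$ and $x=(4,0)$,
$$\begin{aligned}J&=\tfrac92-f_{5,0}+(f_{3,1}-f_{4,1})+(f_{3,-1}-f_{4,-1})+\tfrac18(f_{2,2}+f_{2,-2})\\&\ge\tfrac92-2-1-1-\tfrac14=\tfrac14.\end{aligned}$$

For $u=(3,1)$ and $x=(4,1)$,
$$\begin{aligned}J&=\tfrac92-f_{5,1}+(f_{3,0}-f_{4,0})+\tfrac12(f_{3,2}-f_{4,2})+\tfrac12(f_{2,2}-f_{4,2})\\&\ge\tfrac92-2-1-\tfrac12-1=0.\end{aligned}$$

For $u=(3,1)$ and $x=(3,2)$,
$$\begin{aligned}J&=\tfrac92-f_{3,3}+(f_{3,0}-f_{2,2})+\tfrac12(f_{4,1}-f_{4,2})+\tfrac12(f_{2,2}-f_{4,2})\\&\ge\tfrac92-2-1-\tfrac12-1=0.\end{aligned}$$

For $u=(2,2)$ and $x=(3,2)$,
$$\begin{aligned}J&=\tfrac92-f_{4,2}-\tfrac12f_{3,1}+\tfrac12(f_{2,3}-f_{3,3})+\tfrac12(f_{1,3}-f_{3,3})+\tfrac18(f_{3,0}+f_{0,3})\\&\ge\tfrac92-2-\tfrac12-\tfrac12-1-\tfrac14=\tfrac14.\end{aligned}$$

Hence every edge at an outer point has $\kappa\ge0$, and $R\ge0$ at all outer points.

**Edges between twins.** The vertices $p$ and $p^*$ have the same other neighbours, with the same weights. If $f(p^*)-f(p)=1$, it follows that $\Delta f(p)-\Delta f(p^*)\ge2\Lambda$. Thus $\kappa(p,p^*)\ge2\Lambda$.

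Now let $p\sim q$ lie over different points of $D$, with $f(p)=0$ and $f(q)=1$. Since $p^*\sim q$ and $q^*\sim p$, we have $f(p^*)\ge0$ and $f(q^*)\le1$. So both edges of weight $\Lambda$ contribute non-negatively to $\Delta f(p)-\Delta f(q)$. The remaining edges at any twin have total weight at most $3$. Hence $\kappa(p,q)\ge-6$.

Each twin has at most eight such neighbours $q$. Therefore
$$R(p)\ge2\Lambda-48>0.$$

**Arbitrary induced subgraphs.** Given a finite graph $\Gamma$ with $k\ge1$ vertices, add its vertices to $D$ as abstract points with no grid neighbours. Put $\nu=1/(4k)$ on the edges of $\Gamma$, and between each vertex of $\Gamma$ and $(2,2)$. Then repeat the construction.

The only change in (2) is a loss of at most $1/4$ when $u=(2,2)$, which the fourth case allows. The curvatures $\kappa(p,q)$ remain bounded below independently of $\Lambda$. So $R>0$ at all twins once $\Lambda$ is large. Choosing one twin over each vertex of $\Gamma$ gives an induced copy of $\Gamma$. This proves Theorem 1. ∎

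The example has shortcuts, as Theorem 4 requires. For instance, the edges over $\{a,c\}$ shorten the distance from $(N,0)$ to $(2,N)$ for all $N\ge4$.

## 3. Proof of Theorem 2

Write $w_i(x)=w(x,x+e_i)$ and $s_i(x)=w_i(x)+w_i(x-e_i)$. Let $\nabla_i$ be the forward difference and $D_i^2$ the centred second difference in direction $i$. By [HMZ, Proposition 2.1], on any weighted grid,
$$\kappa(x,x+e_i)=-D_i^2w_i(x)-\sum_{j\ne i}\big(|\nabla_iw_j(x)|+|\nabla_iw_j(x-e_j)|\big).$$
Summing over the edges at $x$ gives
$$R=\rho-A,\qquad \rho(x)=-\sum_iD_i^2s_i(x)=\sum_i\big(w_i(x)+w_i(x-e_i)-w_i(x+e_i)-w_i(x-2e_i)\big). \tag{3}$$
By the definition of $A$,
$$|\nabla_jw_i|\le A,\qquad|\nabla_js_i|\le A\qquad(j\ne i). \tag{4}$$

Let $R^\pm$ be the positive and negative parts of $R$. Put
$$c_0=\sum_xR^-(x)<\infty,\qquad S(L)=\sum_{x\in Q_L}\sum_is_i(x),\qquad M(L)=\sum_{x\in Q_L}\big(A(x)+R^+(x)\big).$$
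Write $\langle f,g\rangle=\sum_xf(x)g(x)$. Below, $L\ge1$ and $\lambda\ge2$ are integers, and $C$ denotes constants depending only on $n$ and $c_0$.

### Step 1: $S(L)=O(L^{n+1/2})$

Let $N=\lambda L$ and define
$$\psi(t)=\Big(1-\frac{|t|}{4N}\Big)_+^2,\qquad\varphi(t)=\frac1{2L+1}\sum_{|a|\le L}\psi(t-a),\qquad\phi(x)=\prod_j\varphi(x_j).$$
The function $\varphi$ is even, non-increasing in $|t|$, at most $1$, and supported in $|t|<5N$. It is at least $1/4$ on $|t|\le N$. Direct computation gives $D^2\psi\ge(8N^2)^{-1}1_{|t|<4N}-N^{-1}1_{t=0}$. Hence
$$D^2\varphi\ge\frac{1_{|t|\le N}}{8N^2}-\frac{1_{|t|\le L}}{NL}.$$
Summing by parts in (3) and using $s_i>0$, we get
$$\langle A,\phi\rangle-c_0\le\langle\rho,\phi\rangle\le-\frac{S(N)}{CN^2}+\frac{\Sigma}{NL},\qquad\Sigma=\sum_i\sum_{x:\,|x_i|\le L}s_i(x)\prod_{j\ne i}\varphi(x_j). \tag{5}$$

Every $f:\mathbb Z\to[0,\infty)$ satisfies
$$\sum_t\varphi(t)f(t)\le C\lambda\sum_{|t|\le L}f(t)+CN\sum_t\varphi(t)|\nabla f(t)|. \tag{6}$$
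To see this, let $t_0$ minimise $f$ on $[-L,L]$. For $a$ between $t_0$ and $t$ we have $\varphi(t)\le4\varphi(a)$. So $\varphi(t)f(t)\le f(t_0)+4\sum_a\varphi(a)|\nabla f(a)|$. Summing over $|t|<5N$ gives (6).

Apply (6) to $s_i$ successively in the $n-1$ variables $x_j$ with $j\ne i$. Using (4), and $\varphi\ge1/4$ on $[-L,L]$, we obtain
$$\Sigma\le C\lambda^{n-1}S(L)+C\lambda^{n-2}N\langle A,\phi\rangle.$$
For $L\ge C\lambda^{n-2}$, the last term is absorbed by the left side of (5). This leaves
$$S(\lambda L)\le C\lambda^nS(L)+C(\lambda L)^2.$$
So $1+S(L)/L^n$ grows by at most a factor $C$ when a large $L$ is replaced by $\lambda L$. Fix $\lambda\ge C^2$ and iterate. As $S$ is increasing, the claim follows.

### Step 2: $A$ and $\rho$ are absolutely summable

Fix a smooth $\chi:\mathbb R\to[0,1]$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put $p(t)=\chi(t/L)$ and $P(x)=\prod_jp(x_j)$. Summation by parts gives
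$$M(L)-c_0\le\langle\rho,P\rangle\le CL^{-2}S(2L). \tag{7}$$
Hence $M(L)=O(L^{n-3/2})$.

Let $q(t)=\theta\chi(t/(\lambda L))$, with $\theta$ chosen so that $\sum_tq(t)=\sum_tp(t)$. Then $\theta\le2/\lambda$. The function $g=p-q$ has sum zero and satisfies $|g|\le1$. Its primitive $\sum_{a\le t}g(a)$ is bounded by $4L$ and supported in $|t|<2\lambda L$. Also $|D^2q|,|D^2g|\le CL^{-2}$.

Expand $P=\prod_j\big(q(x_j)+g(x_j)\big)$ into $2^n$ products $\Pi$.

If $\Pi$ has at most one factor $g$, then $|\Pi|\le(2/\lambda)^{n-1}$. Thus
$$|\langle\rho,\Pi\rangle|\le C\lambda^{1-n}\big(M(2\lambda L)+c_0\big).$$

If $\Pi$ has at least two factors $g$, then for each $i$ it has a factor $g(x_j)$ with $j\ne i$. Summing by parts in $x_j$ and using (4),
$$|\langle s_i,D_i^2\Pi\rangle|\le CL^{-1}\sum_{Q_{2\lambda L}}|\nabla_js_i|\le CL^{-1}M(2\lambda L).$$

For $L\ge\lambda^{n-1}$, the first inequality in (7) now gives
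$$M(L)\le C+C\lambda^{1-n}M(2\lambda L).$$
Fix $\lambda$ so large that $C\lambda^{1-n}\le\vartheta:=(2\lambda)^{5/4-n}$, and note that $\vartheta<1$. Iterating $k$ times,
$$M(L)\le\frac C{1-\vartheta}+\vartheta^kM\big((2\lambda)^kL\big).$$
The last term tends to zero as $k\to\infty$, because $M(L)=O(L^{n-3/2})$. Thus $M$ is bounded, which proves the claim.

### Step 3: the limiting weights

For each $i$ fix an index $j=j(i)\ne i$. By (4) and Step 2, the two limits
$$v_i^\pm(x_i)=\lim_{k\to\pm\infty}w_i(x+ke_j)\ge0$$
exist. They depend only on $x_i$, since $A\to0$ at infinity. Moreover,
$$|w_i(x)-v_i^\pm(x_i)|\le\sum_{y:\,y_i=x_i}A(y). \tag{8}$$

By (3), (4) and Step 2,
$$\nabla_iD_i^2s_i=-\nabla_i\rho-\sum_{l\ne i}D_l^2\nabla_is_l\longrightarrow0\quad\text{at infinity}.$$
Hence $\sigma^\pm(t)=v_i^\pm(t)+v_i^\pm(t-1)$ has vanishing third difference. It is therefore a non-negative polynomial of degree at most two. Step 1 and (8) give $\sum_{|t|\le L}\sigma^\pm(t)=O(L^{3/2})$, so $\sigma^\pm$ is constant. Thus $v_i^\pm$ is 2-periodic.

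By (8), $v_i^+(t)-v_i^-(t)\to0$ as $|t|\to\infty$. So $v_i^+=v_i^-=:v_i$.

### Step 4: exact equality

For $e=\{x,x+e_i\}$, put $u(e)=w(e)-v_i(x_i)$. Neither $\rho$ nor $A$ changes when $w$ is replaced by $u$.

An edge has *level* $k$ if its endpoints have norms $k$ and $k+1$. Let $U_k$ be the sum of $|u(e)|$ over the edges of level $k$, with $U_{-1}=0$.

Consider consecutive points $a',a,b,b'$ on a coordinate line, with $|a|=k$ and $|b|=k+1$. Then $|b'|=k+2$ and $|a'|=k\pm1$. Let $B=\{|x|\le m\}$. The coefficient of $u(\{a,b\})$ in $\sum_B\rho$ is
$$1_B(a)+1_B(b)-1_B(a')-1_B(b').$$
It vanishes unless $|k-m|\le1$, and it has absolute value at most $1$. Hence
$$\Big|\sum_{|x|\le m}\rho(x)\Big|\le U_{m-1}+U_m+U_{m+1}. \tag{9}$$

For an edge $e$ parallel to $e_i$, let $e^+$ be its translate by $\pm e_{j(i)}$ away from the hyperplane $x_{j(i)}=0$. Use the sign $+$ if $e$ lies in that hyperplane. The map $e\mapsto e^+$ is injective and raises the level by one. By Step 3, $u$ tends to zero along its orbits. Telescoping gives
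$$U_k\le\sum_{\operatorname{level}(e)\ge k}|u(e)-u(e^+)|.$$
If $e$ has level $l$, then $|u(e)-u(e^+)|$ occurs in $A$ at four vertices, of norms $l,l+1,l+1,l+2$. Therefore
$$\sum_{|x|>m}A(x)\ge U_{m-1}+2U_m+U_{m+1}. \tag{10}$$

Since $A$ is summable, (10) gives $U_m\to0$. Then (9) gives $\sum_x\rho(x)=0$. For $m\ge m_0$, (9) and (10) now yield
$$0\le\sum_{|x|>m}R(x)=-\sum_{|x|\le m}\rho(x)-\sum_{|x|>m}A(x)\le-U_m.$$
So $u=0$ on all edges of level at least $m_0$. In particular, each $v_i$ is positive. ∎

## 4. Proof of Theorem 4

By Corollary 3, after enlarging $r$ we may assume that $w=1$ on the end and that $d(x,y)\ge|x-y|$ there. All but finitely many edges then have curvature zero. So the sums of curvatures below have finitely many non-zero terms.

We reconstruct $G$ layer by layer, as [HMZ] do under the assumption $\kappa\ge0$. We use diagonal layers, because the curvatures between two such layers have a sum of definite sign. Let
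$$L_t=\{x\in\mathbb Z^n:x_1+\dots+x_n=t\},\qquad H_t=\bigcup_{s\le t}L_s.$$
Consider the following statement.

> **P(t).** There is an injection $\iota:H_t\to V$, equal to the identity at all but finitely many points, such that for every $x\in H_{t-1}$ the neighbours of $\iota(x)$ are exactly the vertices $\iota(x\pm e_i)$, joined to it with weight $1$.

This holds for very negative $t$. We show that any such $\iota$ extends to one satisfying P(t+1). The union of these maps embeds the standard grid as a connected component of $G$, which proves the theorem.

Assume P(t), and identify $H_t$ with its image.

### 4.1 Preliminaries

The test function $d(\cdot,H_{t-3})$ is harmonic on $L_{t-2}\cup L_{t-1}$. So edges between these two layers have $\kappa\le0$. Consequently,
$$0\le R(z)\le\sum_i\kappa(z,z+e_i)\qquad(z\in L_{t-1}). \tag{11}$$

For $s\le t$ and $u\in L_{s+1}$, let $C_u$ be the set of vertices outside $H_s$ that are adjacent to all of $u-e_1,\dots,u-e_n$. For $u\in H_t$ we have $C_u=\{u\}$. We claim that
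$$d(p,p')\ge|u-u'|\qquad(u,u'\in L_{s+1},\ p\in C_u,\ p'\in C_{u'}). \tag{12}$$
If $u\ne u'$, choose $i,j$ with $u_i<u_i'$ and $u_j'<u_j$. For large $N$, the absence of shortcuts gives
$$|u-u'|+2N\le d(u-Ne_i,\,u'-Ne_j)\le d(p,p')+2N.$$
This proves (12). In particular, distinct sets $C_u$ in one layer are disjoint and have no edges between them.

For a set $X$, write $w(x,X)$ for the total weight of the edges from $x$ to $X$. For $s\le t$, call $L_s$ *regular* if every $x\in L_s$ has these two properties:

* its neighbours are exactly the points $x-e_j$ and the vertices of the sets $C_{x+e_j}$;
* $w(x,C_{x+e_j})=1$ for every $j$.

By P(t), the layer $L_{t-1}$ is regular.

To prove P(t+1), it suffices to show that $L_t$ is regular and that $|C_u|=1$ for every $u\in L_{t+1}$. We then let $\iota(u)$ be the element of $C_u$. This is the vertex $u$ of the end for all but finitely many $u$.

### 4.2 The local inequality

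For $p\in C_u$, put
$$T(p)=\sum_i\kappa(u-e_i,p),\qquad\beta(p)=\sum_iw(u-e_i,p).$$

**Lemma 5.**

1. *If $L_s$ is regular, $u\in L_{s+1}$ and $p\in C_u$, then $T(p)\le-n(n-\beta(p))\le0$.*
2. *If $n\ge3$ and $T=0$ on $L_t$, then $L_t$ is regular.*

*Proof.* (1) Write $\beta=\beta(p)$ and $\kappa_i=\kappa(u-e_i,p)$. By regularity, $\beta\le n$, and the neighbours of $p$ in $H_s$ are exactly the points $u-e_i$. Let $X$ be the set of neighbours of $p$ outside $H_s\cup C_u$, and let $W=w(p,X)$. By (12), $X$ meets no $C_{u'}$ with $u'\in L_{s+1}$.

Define
$$F_i=\bigcup_{j\ne i}C_{u-e_i+e_j},\qquad d_i=d(\cdot,F_i).$$
For $c\in\{1,0,-1\}$, use the 1-Lipschitz function
$$f=\min\{d(\cdot,H_{s-1})-1,\ c+d_i\}.$$
It equals $-1$ on $H_{s-1}$, $0$ on $L_s$, and $c$ on $F_i$. It equals $1$ on $C_u$, by (12), and $\min\{2,c+d_i\}$ on $X$. Thus
$$\Delta f(u-e_i)=(c-1)(n-1),\qquad\Delta f(p)=-\beta+\sum_{q\in X}w(p,q)\min\{1,\,c+d_i(q)-1\}.$$
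The three choices of $c$ give
$$\kappa_i\le\beta-W, \tag{13}$$
$$\kappa_i\le\beta-n+1-w(p,X\cap\{d_i\ge2\}), \tag{14}$$
$$\kappa_i\le\beta-2n+2+w(p,X\cap\{d_i=1\})-w(p,X\cap\{d_i\ge3\}). \tag{15}$$

For $q\in X$, let $I(q)=\{i:d_i(q)=1\}$.

**Claim.** If $|I(q)|\ge n-1$, then $I(q)$ omits exactly one index $j$. Moreover, $q$ has a neighbour in $C_{u-e_i+e_j}$ for every $i\ne j$, and $d_j(q)\ge3$.

To prove the claim, choose for each $i\in I(q)$ an index $j_i\ne i$ such that $q$ has a neighbour in $C_{u-e_i+e_{j_i}}$. For distinct $i,i'\in I(q)$, (12) gives
$$|e_{j_i}+e_{i'}-e_i-e_{j_{i'}}|\le2.$$
This forces $j_i=j_{i'}$. The common value $j$ is not in $I(q)$, which proves the first two assertions. For each $l\ne j$, the neighbour of $q$ in $C_{u-e_l+e_j}$ has distance at least $4$ from $C_{u-e_j+e_l}$, again by (12). Hence $d_j(q)\ge3$, and the claim holds.

It follows that every $q\in X$ satisfies
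$$|I(q)|-\#\{i:d_i(q)\ge3\}\le n-2.$$
Summing (13) and (15) over $i$ therefore gives
$$T(p)\le-n(n-\beta)+\min\{n(n-W),\ (n-2)(W-n)\}. \tag{16}$$
The minimum is non-positive, which proves (1).

(2) Take $s=t-1$ and $p=u\in L_t$, so that $\beta=n$. Since $n\ge3$ and $T(u)=0$, (16) forces $W=n$. Then (13) and $T(u)=0$ force $\kappa_i=0$ for every $i$.

By (14), each set $X_j=X\cap\{d_j\ge2\}$ has $w(u,X_j)\le1$. By the claim, these $n$ sets cover $X$. Since $W=n$, they are disjoint and each has weight $1$.

For $q\in X_j$ we thus have $I(q)=\{i:i\ne j\}$. By the claim, $q$ is adjacent to $u+e_j-e_i$ for all $i\ne j$. It is also adjacent to $u$, so $q\in C_{u+e_j}$. The sets $C_{u+e_j}$ are disjoint subsets of $X$, so $X_j=C_{u+e_j}$. Hence $L_t$ is regular. ∎

### 4.3 The induction step for $n\ge3$

Summing (11) over $L_{t-1}$ gives $\sum_{u\in L_t}T(u)\ge0$. By Lemma 5(1), $T=0$ on $L_t$. By Lemma 5(2), $L_t$ is regular.

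Now sum $R$ over $L_t$ and apply Lemma 5(1) with $s=t$:
$$0\le\sum_{x\in L_t}R(x)=\sum_{u\in L_{t+1}}\sum_{p\in C_u}T(p)\le-n\sum_{u\in L_{t+1}}\sum_{p\in C_u}\big(n-\beta(p)\big).$$
So $\beta(p)=n$ for every such $p$, and hence every $w(u-e_i,p)$ equals $1$. Since $w(u-e_i,C_u)=1$, each $C_u$ is a single vertex. This proves P(t+1).

### 4.4 The induction step for $n=2$

Since there are no shortcuts, the function $x_1-x_2$ on the end extends to a 1-Lipschitz function $h$ on $V$. For $x\in H_t$, comparison with $x-Ne_1$ and $x-Ne_2$ for large $N$ shows that $h(x)=x_1-x_2$. It follows that $h=u_1-u_2$ on $C_u$ for $u\in L_{t+1}$.

For $z\in L_{t-1}$, the test functions $h$ and $-h$ give
$$\kappa(z,z+e_1)\le-\Delta h(z+e_1),\qquad\kappa(z,z+e_2)\le\Delta h(z+e_2).$$
By (11), $\Delta h$ is monotone along $L_t$. It vanishes far out in both directions, so $\Delta h=0$ on $L_t$. By (11) again, all edges between $L_{t-1}$ and $L_t$ have curvature zero.

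By (12), there are no edges within $L_t$. Also by (12), a neighbour of $x\in L_t$ outside $H_t$ is of one of two kinds:

* it lies in $C_{x+e_1}$ or $C_{x+e_2}$, and has exactly two neighbours in $H_t$;
* it is *private*, meaning that $x$ is its only neighbour in $H_t$.

Let $a_i=w(x,C_{x+e_i})$, and let $a_0$ be the total weight from $x$ to its private neighbours. Inequality (14), with $s=t-1$ and $p=x$, gives
$$a_0+a_1\le1,\qquad a_0+a_2\le1. \tag{17}$$
For a private neighbour $q$, the test function $d(\cdot,H_{t-1})$ then gives
$$\kappa(x,q)\le(a_0+a_1+a_2-2)+w(x,q)\le0. \tag{18}$$

Next let $u\in L_{t+1}$ and $p\in C_u$. Put $x=u-e_1$, $y=u-e_2$ and $z=u-e_1-e_2$. Consider
$$f=\min\{h,\ h(x)+d(\cdot,z)\}.$$
On the union of the closed neighbourhoods of $x$ and $p$, we have $h\le h(x)+2$. The only points of that union within distance one of $z$ are $x,y,z$. So on this union, $f=h-1$ at $y$ and $z$, and $f=h$ elsewhere. This gives the first inequality below, and the second follows by symmetry:
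$$\kappa(x,p)\le w(y,p)-1-\Delta h(p),\qquad\kappa(y,p)\le w(x,p)-1+\Delta h(p).$$
Adding them and using (17),
$$T(p)\le w(x,p)+w(y,p)-2\le0. \tag{19}$$

Since $\sum_{x\in L_t}R(x)\ge0$, (18) and (19) force $w(x,p)=w(y,p)=1$ for every such $p$.

Suppose now that $x\in L_t$ and that $C_{x+e_i}$ is non-empty. By (17), it is a single vertex, $a_i=1$ and $a_0=0$. Then $0=\Delta h(x)=a_1-a_2$, so both $C_{x+e_1}$ and $C_{x+e_2}$ are single vertices, joined to $x$ with weight $1$.

The sets $C_u$ are non-empty far out, so this conclusion propagates along all of $L_t$. This proves P(t+1), and completes the proof of Theorem 4. ∎

## 5. Non-negative Ricci curvature excludes shortcuts

The following shows that (b) is a special case of Theorem 4. The proof adapts the classical Busemann function argument of Cheeger and Gromoll. Related arguments on graphs appear in [HuM, HMZ].

**Proposition 6.** *If $G$ has a grid end, $w\to1$, and $\kappa\ge0$ on every edge, then $G$ has no shortcuts.*

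*Proof.* By Corollary 3 we may assume $w=1$ on the end. Fix $\sigma\in\{\pm1\}^n$ and a large integer $N$. Put
$$Y^\pm=\{x:\pm\sigma\cdot x\ge N\},\qquad f^\pm=d(\cdot,Y^\pm),\qquad\Omega=V\setminus(Y^+\cup Y^-).$$
The set $\Omega$ is connected.

Where $f^\pm=1$, we have $\Delta f^\pm=0$. Since $\kappa\ge0$, $\Delta f^\pm$ does not increase along an edge on which $f^\pm$ increases. Hence $\Delta(f^++f^-)\le0$ on $\Omega$.

The function $f^++f^-$ attains its global minimum $d(Y^+,Y^-)$ in $\Omega$. By the minimum principle it is constant on $\Omega$. It equals $2N$ at points of $\Omega$ far from the core. So $d(Y^+,Y^-)=2N$.

Given $x,y\in\mathbb Z^n\setminus Q_r$, choose $\sigma$ with $\sigma\cdot(y-x)=|y-x|$, and take $N$ large. Each of $x,y$ lies on a coordinate line missing $Q_r$. Therefore
$$2N\le d(Y^-,x)+d(x,y)+d(y,Y^+)\le(N+\sigma\cdot x)+d(x,y)+(N-\sigma\cdot y).$$
Thus $d(x,y)\ge|x-y|$. ∎

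## References

[BCH] S. Bai, H. Cheng, B. Hua, *Bounded-degree graphs with nonnegative Ollivier–Ricci curvature have polynomial volume growth*, arXiv:2612.08697.

[HeM] M. Hehl, F. Münch, *Betti number estimates for non-negatively curved graphs*, arXiv:2503.11222.

[HuM] B. Hua, F. Münch, *Every salami has two ends*, preprint (2021).

[HMZ] B. Hua, F. Münch, H. Zhang, *Some variants of discrete positive mass theorems on graphs*, arXiv:2307.08334.

[LLY] Y. Lin, L. Lu, S.-T. Yau, *Ricci curvature of graphs*, Tohoku Math. J. 63 (2011).

[MW] F. Münch, R. K. Wojciechowski, *Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds*, Adv. Math. 356 (2019).

[O] Y. Ollivier, *Ricci curvature of Markov chains on metric spaces*, J. Funct. Anal. 256 (2009).
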